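\documentclass[aps,prl,twocolumn,10pt,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Cancellation of the full Zeeman shift of the magnetically insensitive transitions of $^{40}$K by swept microwave pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single-photon transitions $|9/2,\pm1/2\rangle\Leftrightarrow|7/2,\mp1/2\rangle$ of $^{40}$K are nearly free of the first-order Zeeman shift, but higher orders remain.
We show theoretically that four weak microwave sweeps inside a Ramsey sequence cancel the entire Breit--Rabi dependence on a static field, over any prescribed interval between 0 and 50.98~G.
This contrasts with existing dressing schemes, which remove a few Taylor coefficients near one field.
The sweeps are given in closed form, and the resulting phase does not depend on the overall microwave power.
Without the rotating-wave approximation, we prove that the residual frequency shift for an interrogation time $T$ is $O(T^{-2}\ln^4T)$, uniformly on the interval.
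For $T=1$~s and a 500-mG interval around 2.8~G, a leading-order estimate gives a residual below 1~mHz, compared with a bare spread of 8.3~kHz, while 83\% of the sensitivity to the hyperfine splitting is kept.
\end{abstract}

\maketitle

Atomic clocks and quantum memories rely on superpositions whose phase responds weakly to the magnetic field~\cite{Ludlow}. The usual choice is a pair of hyperfine sublevels with equal magnetic moments. This equality holds at one field only. Elsewhere, an uncertainty in the field both shifts the line and shortens the coherence time.

In bosonic alkali atoms, first-order insensitivity is provided by the 0--0 transition or by a magic bias field~\cite{Harber}, and dressing fields extend it. For $^{87}$Rb, microwave (MW) dressing cancels the first two orders, allows a spread below 0.1~Hz over 100~mG, and can be made first-order insensitive to the drive amplitude~\cite{Sarkany}. Radio-frequency dressing~\cite{Kazakov} and multi-frequency dressing~\cite{Foxon} serve the same purpose, and decoupling up to fourth order has been reached within one hyperfine manifold~\cite{Anderson}. Each of these methods adjusts finitely many derivatives of the transition frequency. Other methods average over several levels with fixed weights~\cite{Barrett,Kaewuam}.

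Fermionic alkali atoms have no $m_F=0$ states. Shan \emph{et al.}~\cite{Shan} demonstrated two single-photon transitions of $^{40}$K for which the first-order shift nearly cancels. Yang \emph{et al.}~\cite{Yang} then combined the two measured frequencies to eliminate the field and obtain the hyperfine constant to 2~Hz. They identified the remaining higher-order Zeeman shift as the limit on coherence and precision. In this paper, we remove that shift within a single Ramsey sequence, without expanding in the field. Swept pulses move each atom to auxiliary levels for a time that depends on its own field, so that the time-averaged differential magnetic moment vanishes throughout an interval.

Several ingredients come from magnetic resonance: sweeps with offset-independent adiabaticity~\cite{Tannus}, refocusing by pairs of chirped pulses~\cite{Bohlen,Pascual}, and the correction of a known spatial field profile by imprinted phases~\cite{Topgaard,Shapira}. The new results here are a sequence that cancels the intrinsic nonlinear Zeeman shift together with the shifts caused by the drive, and an error bound for the full Hamiltonian.

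We set $\hbar=1$ and apply a static field $B$ along $\hat z$. The four relevant sublevels form two blocks, $j=a$ with $m_a=-1/2$ and $j=b$ with $m_b=1/2$. The Breit--Rabi formula~\cite{Breit} gives their energies as $-A/4+m_jg_I\mu_BB\pm R_j/2$, where the upper level belongs to $F=7/2$ and
\begin{equation}\label{R}
R_{a,b}(B)=\sqrt{\Delta^2\pm\tfrac29\Delta\gamma B+\gamma^2B^2}.
\end{equation}
Here $\Delta=9|A|/2=2\pi\times1285.787412$~MHz~\cite{Yang}, $\gamma=(g_J-g_I)\mu_B=2\pi\times2.802213$~MHz/G, and $g_I\mu_B=2\pi\times247.0$~Hz/G~\cite{Arimondo}. The splittings $R_a$ and $R_b$ are the frequencies of the $\pi$ transitions called $a_2$ and $b_2$ in Ref.~\cite{Shan}. For $0<B<B_*=\Delta/9\gamma=50.98$~G, both lie within 2\% of $\Delta$, and
\begin{equation}\label{order}
R_b<\Delta<R_a,\quad R_a'>-R_b'>0,\quad R_b''>R_a''>0.
\end{equation}
The magnetically insensitive transitions join the upper level of one block to the lower level of the other. Their frequencies are
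\begin{equation}\label{wc}
\omega_c=\tfrac12(R_a+R_b)\mp g_I\mu_BB.
\end{equation}
Whenever we use $\mp$, the upper sign refers to $b_1$: $|9/2,1/2\rangle\Leftrightarrow|7/2,-1/2\rangle$, and the lower sign to $a_3$: $|9/2,-1/2\rangle\Leftrightarrow|7/2,1/2\rangle$. At 2.8~G, the $b_1$ line still moves by 16.6~kHz/G.

A MW field $B_1(t)\cos\varphi(t)$ along $\hat z$ conserves $m_F$, so each block remains an exact two-level system. In the static eigenbasis,
\begin{equation}\label{H}
H_j=\tfrac12R_j\sigma_z+B_1\cos\varphi\left(\tfrac12R_j'\sigma_z+\mu_j\sigma_x\right),
\end{equation}
with $\mu_j=2\sqrt5\,\gamma\Delta/(9R_j)$. To this must be added the scalar $-A/4+m_jg_I\mu_B(B+B_1\cos\varphi)$.

Consider two ideal $\pi/2$ pulses on $b_1$ or $a_3$, separated by a time $T$. If the levels of block $j$ are exchanged for a time $\tau_j$ in between, the slope of the Ramsey phase with respect to $B$ changes by $-R_j'\tau_j$. The total slope vanishes when
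\begin{equation}\label{cond}
R_a'\tau_a+R_b'\tau_b=T\omega_c'.
\end{equation}
Constant times cannot satisfy this on an interval. Indeed, $R_a$ and $R_b$ have different branch points, so $R_a'$, $R_b'$, and 1 are linearly independent, while $g_I\neq0$. A sweep, however, reaches resonance at a time that depends on the field, and so the $\tau_j$ can be functions of $B$.

To construct the sweeps, we take any range of fields $[\beta_-,\beta_+]\subset(0,B_*)$. On it we choose a smooth function $\tau_b(\beta)$, proportional to $T$, with $\tau_b'>0$ and $T/2-\tau_b>10^{-3}T$. Equation~(\ref{cond}) then fixes
\begin{equation}\label{taua}
\tau_a(\beta)=\frac T2-r(\beta)\left[\frac T2-\tau_b(\beta)\right]\mp\eta(\beta)T,
\end{equation}
where $r=-R_b'/R_a'\in(0,1)$ and $\eta=g_I\mu_B/R_a'<8\times10^{-4}$. By Eq.~(\ref{order}), $-r'\geq R_a''/R_a'=-\eta'/\eta$. Hence
\[
\tau_a'\geq(R_a''/R_a')(T/2-\tau_b-\eta T)>0,
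\]
so both functions increase.

Write $\tau_j^\pm=\tau_j(\beta_\pm)$ and $\delta_j=\tau_j^+-\tau_j^-$. Each block is swept twice. Sweep $k=1,2$ of block $j$ is resonant with the field $\beta$ at the time
\begin{equation}\label{times}
\begin{split}
t_a^{(k)}(\beta)&=k\tau_a(\beta)-\tau_a^-,\\
t_b^{(k)}(\beta)&=k\tau_b(\beta)+\tau_a^--\tau_b^+.
\end{split}
\end{equation}
The second sweep is thus the first one slowed by a factor of two, and $t_j^{(2)}-t_j^{(1)}=\tau_j$. The sweeps occur in the order $a,b,a,b$, without overlap and within $[0,T]$, provided that
\begin{equation}\label{fit}
\tau_a^-\geq\delta_a+\delta_b,\qquad \tau_b^-\geq2\delta_a+\delta_b.
\end{equation}
These conditions can be met for every range. For example, let $\tau_b/T$ rise linearly from $3/8$ to $13/32$. Equation~(\ref{taua}) then gives $0.374<\tau_a/T<0.501$, so $\delta_a<0.127T$ and both inequalities hold.

At the time $t_j^{(k)}(\beta)$, the frequency and amplitude of the drive are set to
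\begin{equation}\label{drive}
\dot\varphi=R_j(\beta),\qquad \mu_j(\beta)B_1=w(\beta)\sqrt{K|\ddot\varphi|}.
\end{equation}
The smooth envelope $w$ is supported inside $(\beta_-,\beta_+)$ and equals 1 on a closed interval $\mathcal I$, the working window. The number $K$ is the squared Rabi frequency divided by the chirp rate. It is common to the four sweeps and proportional to the MW power.

Let $\mathcal A_u$ and $\mathcal A_l$ be the amplitudes for the upper and lower clock states to return to themselves at time $T$. The modulus and argument of $\mathcal C=\mathcal A_u\mathcal A_l^*$ give the contrast and phase of the Ramsey fringe. Without sweeps, $\mathcal C=e^{-i\omega_c(B)T}$. Our main result is that, with the sweeps,
\begin{equation}\label{main}
\left|\mathcal C(B)-e^{-i\Phi_0}\right|\leq4e^{-\pi K/2}+C\,\frac{K^3\ln T}{T}
\end{equation}
for all $B\in\mathcal I$, all sufficiently large $T$, and $1\leq K\leq T$. The phase $\Phi_0$ depends on neither $B$ nor $K$. Time is measured in any fixed unit, and the constant $C$ depends only on that unit, the field ranges, $w$, and $\tau_b/T$.

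If $K$ lies between $(2/\pi)\ln T$ and any fixed multiple of this value, the right-hand side is $O(T^{-1}\ln^4T)$. The fringe then approaches full contrast and a single phase over the whole window, although the bare phase spread grows linearly with $T$. The required amplitude $B_1=O(\sqrt{\ln T/T})$ tends to zero.

We prove Eq.~(\ref{main}) in three steps. We first remove the rapidly oscillating terms, then find how one sweep changes when it is slowed, and finally combine the four sweeps. All error terms are uniform in $B\in\mathcal I$.

For one sweep, put $\Lambda=kT$, $\epsilon=\Lambda^{-1/2}$, and $v=\tau_j(\beta)/T$. Then $\dot v=\epsilon^2$, $\dot\varphi=\omega(v)$, and $B_1=\epsilon\sqrt K f(v)$, where $\omega$ and $f$ are independent of $\Lambda$. The oscillating part of the scalar term contributes a phase $O(\sqrt K\epsilon^3)$, as two integrations by parts show.

In the frame rotating with $\varphi$, we remove the $\varphi$ dependence of Eq.~(\ref{H}) by three steps of averaging~\cite{Sanders}, using a unitary $\exp(i\sum_{n=1}^3\epsilon^nS_n)$. Removing $\sigma_ze^{in\varphi}$ or $\sigma_+e^{in\varphi}$ with $n\neq0$ requires division by $n\omega$ or $R+(n-1)\omega$, where $R=R_j(B)$. These denominators stay away from zero because $R$ and $\omega$ are close to $\Delta$. The $S_n$ vanish together with $f$ and its derivatives, so the unitary is the identity at both ends of the sweep.

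The Hamiltonian and this construction are invariant under the joint change $\epsilon\to-\epsilon$, $\varphi\to\varphi+\pi$, $\sigma_\pm\to-\sigma_\pm$. Averaged terms are therefore diagonal at even orders and off-diagonal at odd orders:
\begin{equation}\label{avg}
\begin{split}
\bar H={}&\left[\tfrac12(R-\omega)+\epsilon^2z\right]\sigma_z\\
&+\tfrac\epsilon2\left[(q+\epsilon^2q_3)\sigma_++{\rm H.c.}\right]+O(K^2\epsilon^4).
\end{split}
\end{equation}
Here $q=\sqrt K\mu_j(B)f$, $z=O(K)$, and $q_3=O(K^{3/2})$ are smooth functions of $v$, independent of $\Lambda$. The function $z$ contains the Bloch--Siegert shift. Over the sweep, the remainder changes the propagator by $O(K^2/\Lambda)$.

The same drive also acts on the other block. It is never resonant there, since $R_b<\Delta<R_a$, so the off-diagonal terms can be removed as well. In the interaction picture of the static Hamiltonian, that block evolves by
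\begin{equation}\label{spect}
e^{-i\chi\sigma_z}+O(K^2/\Lambda),
\end{equation}
where $\chi$ is the integral over $v$ of its second-order shift. This phase depends on $B$ and $K$, but not on $\Lambda$.

In the resonant block, the interaction-picture coupling carries the phase $Rt-\varphi(t)$. It has a single stationary point $t_B=t_j^{(k)}(B)$, which is nondegenerate. We can therefore write
\begin{equation}\label{theta}
Rt-\varphi(t)=\Theta-\nu_js^2/2,\qquad s=y(v)/\epsilon,
\end{equation}
with $y(v)$ smooth, increasing, and independent of $\Lambda$. Here $\Theta=Rt_B-\varphi(t_B)$. The sign is $\nu_a=1$ for the rising sweeps and $\nu_b=-1$ for the falling ones.

We absorb $z$ by the rotation $e^{-i\zeta\sigma_z}$, where $\zeta=\int z\,dv$, and factor out $\Theta$. We omit $q_3$ for the moment. For $\nu_j=-1$, the propagator then obeys
\begin{equation}\label{model}
i\,\partial_sU=\tfrac12\left[Q(\epsilon s)e^{is^2/2}\sigma_++{\rm H.c.}\right]U,
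\end{equation}
where $Q=qe^{2i\zeta}dv/dy$ is smooth and supported in some interval $|y|\leq Y$. The case $\nu_j=1$ follows by complex conjugation. Equation~(\ref{drive}) gives $|Q(0)|^2=K$, and the derivatives satisfy $\|Q^{(n)}\|=O(K^{n+1/2})$ in the supremum norm. The duration of the sweep now enters only through $\epsilon$.

Now we determine the $\epsilon$ dependence of the full propagator $U_\epsilon=U(\infty)$, with $U(-\infty)=1$. Define $X=e^{is^2/2}U^\dagger\sigma_+U$ and $Z=U^\dagger\sigma_zU$, both of unit norm. Equation~(\ref{model}) implies
\begin{equation}\label{bloch}
sX=-i\,\partial_sX+\tfrac12Q^*Z,\qquad \partial_sZ=-iQX+{\rm H.c.}
\end{equation}
Let $G$ be any smooth function supported in $|y|\leq Y$. Below, such functions are evaluated at $y=\epsilon s$, and their primes denote $d/dy$. The first relation in Eq.~(\ref{bloch}) and an integration by parts give
\begin{equation}\label{rule}
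\int\epsilon sGX\,ds=i\epsilon^2\!\int G'X\,ds+\frac\epsilon2\int GQ^*Z\,ds.
\end{equation}
The same relation also gives, for $\epsilon<Y$,
\begin{equation}\label{est}
\left\|\int GX\,ds\right\|\leq6\|G\|+\left(2\epsilon\|G'\|+\|G\|\|Q\|\right)\ln\frac Y\epsilon .
\end{equation}
To obtain this bound, we substitute for $X$ on $|s|>1$ and integrate by parts. The region $|s|\leq1$, the boundary terms, and the derivative of $1/s$ contribute at most $2\|G\|$ each. The terms containing $G'$ and $Z$ produce the logarithm.

Differentiating Eq.~(\ref{model}) with respect to $\epsilon$ yields $\epsilon\partial_\epsilon U_\epsilon=-\tfrac i2U_\epsilon J$, where $J=\int\epsilon sQ'X\,ds+{\rm H.c.}$ We apply Eq.~(\ref{rule}) with $G=Q'$. The terms containing $Z$ combine into $\frac12\int Z\,\partial_s(|Q|^2-K)\,ds$, and a further integration by parts gives
\begin{equation}\label{J}
\begin{split}
J={}&\epsilon^2\left(i\!\int Q''X\,ds+{\rm H.c.}\right)+\frac K2\left(\sigma_z-U_\epsilon^\dagger\sigma_zU_\epsilon\right)\\
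&-\frac12\int(|Q|^2-K)\,\partial_sZ\,ds.
\end{split}
\end{equation}
Because $|Q(0)|^2=K$, the function $P=(|Q|^2-K)Q/y$ is smooth. The last integrand equals $-i\epsilon sPX+{\rm H.c.}$, so we can apply Eq.~(\ref{rule}) again with $G=P$. This time the terms containing $Z$ cancel, since $PQ^*$ is real. The last integral is thus $\epsilon^2\int P'X\,ds+{\rm H.c.}$ With $M=iQ''-P'/2$, we arrive at the exact identity
\begin{equation}\label{flow}
\epsilon\partial_\epsilon U_\epsilon=\frac{iK}4[\sigma_z,U_\epsilon]-\frac{i\epsilon^2}2U_\epsilon\left(\int MX\,ds+{\rm H.c.}\right).
\end{equation}

We have $\|M\|=O(K^{5/2})$, $\|M'\|=O(K^{7/2})$, and $K\epsilon^2\leq1$. By Eq.~(\ref{est}), the last term of Eq.~(\ref{flow}) is therefore $O(K^3\epsilon^2|\ln\epsilon|)$. Integrating toward $\epsilon=0$ shows that $(U_\epsilon)_{++}$ and $\epsilon^{-iK/2}(U_\epsilon)_{+-}$ have limits, and differ from them by an amount of this same order. The logarithmic phase is the one familiar from finite Landau--Zener sweeps~\cite{Vitanov} and from long-time asymptotics in inverse scattering~\cite{Zakharov}.

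The moduli of these limits follow from the Landau--Zener formula. Equation~(\ref{bloch}) gives $\partial_sZ=-(Q/s)\partial_sX+{\rm H.c.}$ At fixed $K$, an integration by parts then shows that $Z$ changes by $O(1/S)$ outside $|s|\leq S$, uniformly in $\epsilon$. Inside this interval, $Q(\epsilon s)\to Q(0)$ uniformly. Letting first $\epsilon\to0$ and then $S\to\infty$, we recover a linear sweep with constant coupling, whose survival probability is $e^{-\pi K/2}$~\cite{Zener}.

The omitted term $q_3$ replaces $Q$ by $Q+\epsilon^2Q_3$, where $\|Q_3\|=O(K^{3/2})$ and $\|Q_3'\|=O(K^{5/2})$. We switch it on with a parameter running from 0 to 1. The derivative of the propagator with respect to that parameter is bounded by $\epsilon^2\|\int Q_3X\,ds\|$, which is $O(K^2\epsilon^2|\ln\epsilon|)$ by Eq.~(\ref{est}). Altogether, the SU(2) interaction-picture propagator $V$ of one resonant sweep satisfies
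\begin{equation}\label{V}
V_{+-}=u_je^{i\Theta}\Lambda^{i\nu_jK/4},\qquad |V_{++}|=e^{-\pi K/4},
\end{equation}
up to $O(K^3\ln\Lambda/\Lambda)$. The factor $u_j$ is independent of $\Lambda$, and $|u_j|^2=1-e^{-\pi K/2}$.

Finally, we combine the sweeps. Let $W^{(j)}\in{\rm SU(2)}$ be the propagator of block $j$ over the whole sequence. Since $W_{--}^*=W_{++}$, both transitions have $\mathcal C=e^{-i\omega_cT}W^{(a)}_{++}W^{(b)}_{++}$, up to the small scalar phase estimated above.

Two paths contribute to $W^{(j)}_{++}$. The path with no transfer has modulus $e^{-\pi K/2}$. On the other path, the atom is transferred twice, with amplitude $-V^{(2)}_{+-}V^{(1)*}_{+-}$. The order $a,b,a,b$ places one off-resonant sweep between the two transfers and one outside them. The phases in Eq.~(\ref{spect}) thus enter with opposite signs and cancel. The phase of $u_j$ cancels too, and we find
\begin{equation}\label{W}
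W^{(j)}_{++}=-\exp\left[i\left(\Theta_j^{(2)}-\Theta_j^{(1)}+\tfrac14\nu_jK\ln2\right)\right],
\end{equation}
with an error of at most $2e^{-\pi K/2}+O(K^3\ln T/T)$.

The terms proportional to $K$ cancel between the blocks because $\nu_a+\nu_b=0$. The remaining phase of $\mathcal C$ is $-\Phi$, where
\begin{equation}\label{Phi}
\Phi=\omega_cT-\sum_{j=a,b}\left(\Theta_j^{(2)}-\Theta_j^{(1)}\right)
\end{equation}
does not involve the power. Stationarity at $t_B$ gives $d\Theta_j^{(k)}/dB=R_j't_j^{(k)}(B)$. Consequently, $d\Phi/dB=T\omega_c'-R_a'\tau_a-R_b'\tau_b$, which vanishes identically by Eq.~(\ref{cond}). Thus $\Phi$ equals a constant $\Phi_0$ on $\mathcal I$, and Eq.~(\ref{main}) is proved.

The sequence keeps the clock signal. With the waveforms held fixed, stationarity also gives $\partial_\Delta\Phi=T\partial_\Delta\omega_c-\sum_j\tau_j\partial_\Delta R_j$. The frequencies are homogeneous of degree one in $(\Delta,B)$, so Eq.~(\ref{cond}) turns this into
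\begin{equation}\label{Teff}
T_{\rm eff}\equiv\partial_\Delta\Phi=\frac{T\omega_c-\tau_aR_a-\tau_bR_b}{\Delta}\approx T-\tau_a-\tau_b.
\end{equation}
This is a positive fraction of $T$. The residual frequency shift, which is the phase error divided by $T_{\rm eff}$, is therefore $O(T^{-2}\ln^4T)$ throughout the window.

Furthermore, some time in the auxiliary levels is unavoidable. Consider any weak drive along $\hat z$, of peak Rabi frequency $\Omega$, that returns both clock states to themselves. The slope $d\Phi/dB$ is the time integral of the difference of $\langle\partial_BH\rangle$ between the two evolving states. Equation~(\ref{H}) gives $\dot\sigma_y=R_j\sigma_x+O(\Omega)$, so the $\sigma_x$ part of this integral is $O[\gamma(1+\Omega T)/\Delta]$. Up to this correction, a vanishing slope requires Eq.~(\ref{cond}), with $\tau_j\geq0$ now the time-integrated population of the auxiliary level. Since $R_b'<0$, it follows that $\tau_a\geq T\omega_c'/R_a'$, which is $0.051T$ for $b_1$ at 2.8~G. Our sequence approaches this minimum as the window narrows, because Eq.~(\ref{fit}) then allows $\tau_b/T\to0$.

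\begin{table}[tb]
\caption{Sweeps for the $b_1$ transition with $T=1$~s and $K=8$, evaluated from Eqs.~(\ref{taua})--(\ref{drive}). Rabi frequencies refer to the centers of the sweeps.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$(j,k)$ & Time (ms) & $(\dot\varphi-\Delta)/2\pi$ (kHz) & Rabi (kHz)\\
\hline
$(a,1)$ & 0--24.2 & $732\to1060$ & 4.2\\
$(b,1)$ & 86.8--96.8 & $-700\to-995$ & 6.1\\
$(a,2)$ & 96.8--145.1 & $732\to1060$ & 2.9\\
$(b,2)$ & 146.8--166.8 & $-700\to-995$ & 4.3
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, we take the $b_1$ transition near the 2.8-G bias of Ref.~\cite{Shan}, with $T=1$~s and $K=8$. We sweep $\beta$ from 2.3 to 3.3~G, keep $w=1$ from 2.4 to 3.2~G, and let $\tau_b$ rise linearly from 60 to 70~ms. Then $\tau_a$ rises from 96.8 to 120.9~ms, Eq.~(\ref{fit}) holds, and $T_{\rm eff}=0.83$~s at 2.8~G. Table~\ref{tab} lists the sweeps. The MW amplitude stays below 5~mG, and the first term of Eq.~(\ref{main}) is $1.4\times10^{-5}$.

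We have not evaluated $C$, so the following value of the remaining error is a leading-order estimate and not a rigorous bound. Far from the crossing, the dressed energy of Eq.~(\ref{model}) contains the term $|Q|^4/(16|s|^3)$. Switching the drive off beyond $|s|=S$ changes its integral by at most $K^2/(32S^2)$. If the flat part of $w$ ends a distance $\ell$ from $B$, then $S^2\approx k|R_j'|\tau_j'\ell^2$. We take the difference between $k=1$ and $k=2$, and add the magnitudes from both ends and both blocks:
\begin{equation}\label{resid}
|\delta\Phi|\lesssim\frac{K^2}{64}\left(\frac1{\ell_-^2}+\frac1{\ell_+^2}\right)\sum_j\frac1{|R_j'|\tau_j'}.
\end{equation}
In the example, $|R_j'|\tau_j'$ is $5.0\times10^4$~G$^{-2}$ for $j=a$ and $1.85\times10^4$~G$^{-2}$ for $j=b$. Between 2.55 and 3.05~G, Eq.~(\ref{resid}) gives at most 3.5~mrad, or 0.7~mHz. The estimate remains at or below about 1~mHz when the power is changed by $\pm25\%$.

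Over the same 500~mG, the bare line moves by 8.3~kHz, and a scheme that removed only the linear term would leave 0.19~kHz. The estimated residual is about two orders of magnitude below the 0.1~Hz quoted for dressed $^{87}$Rb~\cite{Sarkany}, on a window five times wider.

These results assume that the field is constant during one sequence, although it may differ between shots or between trapping sites. Faster fluctuations are not canceled. In the example, the time integral of the absolute differential moment is about three times its bare value, so the response to such fluctuations can increase. We have also assumed a drive parallel to the bias field and equal values of $K$ in the two frequency bands. By Eq.~(\ref{W}), a mismatch adds $(K_b-K_a)(\ln2)/4$ to $\Phi$. The tabulated uncertainty of $g_I$~\cite{Arimondo} would leave a slope of about 0.05~Hz/G until this parameter is trimmed in Eq.~(\ref{taua}). Trap light shifts and collisions are not included, and the sequence has not been tested experimentally or by simulation.

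In conclusion, we have shown that four MW sweeps cancel the full static Zeeman shift of both magnetically insensitive single-photon transitions of $^{40}$K, on any closed field interval between 0 and 50.98~G. The Bloch--Siegert shift, the off-resonant shift of the other clock state, and the power-dependent Landau--Zener phase cancel in the same sequence. The remaining frequency error decreases almost as $T^{-2}$, uniformly in the field.

The method removes the need to choose a low bias field in order to reduce the static Zeeman sensitivity. This may help in measurements of the hyperfine constant, where low fields bring spin-exchange mixing and higher fields bring magnetic dephasing~\cite{Yang}. It may also allow lattice-trapped atoms to share one Ramsey phase in a field gradient. Combining the sequence with protection against time-dependent fields is a natural next step.

\begin{thebibliography}{99}
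\bibitem{Ludlow} A. D. Ludlow, M. M. Boyd, J. Ye, E. Peik, and P. O. Schmidt, Rev. Mod. Phys. \textbf{87}, 637 (2015).
\bibitem{Harber} D. M. Harber, H. J. Lewandowski, J. M. McGuirk, and E. A. Cornell, Phys. Rev. A \textbf{66}, 053616 (2002).
\bibitem{Sarkany} L. S\'ark\'any, P. Weiss, H. Hattermann, and J. Fort\'agh, Phys. Rev. A \textbf{90}, 053416 (2014).
\bibitem{Kazakov} G. A. Kazakov and T. Schumm, Phys. Rev. A \textbf{91}, 023404 (2015).
\bibitem{Foxon} B. Foxon, S. Jammi, and T. Fernholz, arXiv:2504.17143.
\bibitem{Anderson} R. P. Anderson, M. J. Kewming, and L. D. Turner, Phys. Rev. A \textbf{97}, 013408 (2018).
\bibitem{Barrett} M. D. Barrett, New J. Phys. \textbf{17}, 053024 (2015).
\bibitem{Kaewuam} R. Kaewuam \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 083202 (2020).
\bibitem{Shan} B. Shan \emph{et al.}, Phys. Rev. A \textbf{113}, 023306 (2026); arXiv:2601.12800.
\bibitem{Yang} Y. Yang \emph{et al.}, arXiv:2609.02572.
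\bibitem{Tannus} A. Tann\'us and M. Garwood, NMR Biomed. \textbf{10}, 423 (1997).
\bibitem{Bohlen} J.-M. B\"ohlen, M. Rey, and G. Bodenhausen, J. Magn. Reson. \textbf{84}, 191 (1989).
\bibitem{Pascual} M. F. Pascual-Winter, R.-C. Tongning, T. Chaneli\`ere, and J.-L. Le Gou\"et, arXiv:1302.4839.
\bibitem{Topgaard} D. Topgaard, R. W. Martin, D. Sakellariou, C. A. Meriles, and A. Pines, Proc. Natl. Acad. Sci. USA \textbf{101}, 17576 (2004).
\bibitem{Shapira} B. Shapira and L. Frydman, J. Magn. Reson. \textbf{182}, 12 (2006).
\bibitem{Breit} G. Breit and I. I. Rabi, Phys. Rev. \textbf{38}, 2082 (1931).
\bibitem{Arimondo} E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. \textbf{49}, 31 (1977).
\bibitem{Sanders} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).
\bibitem{Vitanov} N. V. Vitanov and B. M. Garraway, Phys. Rev. A \textbf{53}, 4288 (1996).
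\bibitem{Zakharov} V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP \textbf{44}, 106 (1976).
\bibitem{Zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\end{thebibliography}

\end{document}
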